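# A short proof of the equivariant $\bar\partial\partial$-lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi Lin proved that a Hamiltonian generalized complex manifold satisfying the $\bar\partial\partial$-lemma also satisfies an equivariant $\bar\partial_G\partial$-lemma and is canonically equivariantly formal. We prove this in full generality from a two-step lemma of linear algebra, without spectral sequences. An appendix proves Lin's other result, a vanishing theorem of Carrell–Lieberman type, with the generalized Kähler hypothesis weakened to the $\bar\partial\partial$-lemma.

## 1. The theorem

Two anticommuting differentials $D,\partial$ on a vector space *satisfy the $D\partial$-lemma* if
$$\ker D\cap\operatorname{im}\partial=\operatorname{im}D\partial=\ker\partial\cap\operatorname{im}D .$$
The middle space always lies in the other two. The condition is symmetric in $D$ and $\partial$.

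Let $M$ be a manifold of dimension $2n$, not necessarily compact, with a closed three-form $H$ and an $H$-twisted generalized complex structure $\mathcal J$. Its $i$-eigenbundle $L$ is isotropic, and $T_{\mathbb C}M\oplus T^*_{\mathbb C}M=L\oplus\bar L$. Sections of this bundle act on the space $\Omega$ of complex differential forms by the Clifford action $(X+\theta)\cdot\alpha=\iota_X\alpha+\theta\wedge\alpha$.

We use the standard decomposition into $C^\infty(M)$-modules determined by $\mathcal J$ [G1],
$$\Omega=U^{-n}\oplus\dots\oplus U^{n}.$$
Sections of $L$ act with degree $-1$ and sections of $\bar L$ with degree $+1$. The operator $d_H=d-H\wedge$ splits as $\partial+\bar\partial$, where $\partial$ and $\bar\partial$ are anticommuting differentials of degrees $-1$ and $+1$. Write $H_H(M)=H(\Omega,d_H)$.

Let a compact connected Lie group $G$ act on $M$, preserving $H$ and $\mathcal J$. The action is *Hamiltonian* [LT] if there are an equivariant map $f:M\to\mathfrak g^*$ and a $\mathfrak g^*$-valued one-form $\eta$ such that, for all $\xi\in\mathfrak g$,
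$$a(\xi):=-\xi_M-\eta^\xi+i\,df^\xi\ \text{ is a section of }L,\qquad d\eta^\xi=\iota_{\xi_M}H .$$
Put $S=S\mathfrak g^*$. Let $C=(S\otimes\Omega)^G$ be the space of equivariant polynomial maps $\mathfrak g\to\Omega$. On $C$ define
$$(A\alpha)(\xi)=a(\xi)\cdot\alpha(\xi),\qquad \bar\partial_G=\bar\partial+A,\qquad D_G=d_H+A .$$

**Theorem 1** (Lin [L1]). *Suppose the action is Hamiltonian and the $\bar\partial\partial$-lemma holds on $\Omega$.*

*(a) On $C$,*
$$\ker\bar\partial_G\cap\operatorname{im}\partial=\operatorname{im}\bar\partial_G\partial=\ker\partial\cap\operatorname{im}\bar\partial_G .$$

*(b) There are canonical isomorphisms of $S^G$-modules*
$$H(C,\bar\partial_G)\cong S^G\otimes H_H(M)\cong H(C,D_G).$$

## 2. Earlier proofs and what is new

Lin and Sjamaar [LS] proved the symplectic case, called the $d_G\delta$-lemma. Cao and Zhou [CZ] had earlier obtained related results for Kähler manifolds. Lin proved Theorem 1 in [L1] and applied it in [L2]. Lin and Yang [LY] proved an analogue for transversely symplectic foliations.

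The simplest proofs I know are those in [LS], [L1] and [LY]. They share one plan:

1. Show that $G$ acts trivially on the relevant cohomologies, and that the induced differentials on $H(C,\partial)$ vanish.
2. Compare three spectral sequences to obtain degeneration and equivariant formality.
3. Use degeneration in an induction to prove $\ker\partial\cap\operatorname{im}\bar\partial_G=\operatorname{im}\bar\partial_G\partial$. In [L1] this step is an imported lemma on double complexes.
4. Use formality again to obtain the other equality.

In [L1] a further argument then treats $D_G$.

**What is new is the proof.** We establish the two equalities in the opposite order. The one previously proved last follows directly by cancelling leading terms. It implies the other because $A$ is a commutator with $\partial$.

Part (a) therefore needs no formality theorem, no spectral sequence, no information about the action on cohomology, and not even connectedness of $G$. Moreover, $\bar\partial_G$, $D_G$ and $d_H$ all have the form $\bar\partial+[\partial,F]$, so the same lemma identifies their cohomologies at once.

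Some ingredients are known, and all are reproved here. Identity (1) below is Lin's Leibniz rule. Cancelling leading terms is the usual staircase argument, which [LS] use after their formality theorem to compute equivariant extensions. The passage from a $D\partial$-lemma to an isomorphism in cohomology goes back to [DGMS]. An analogue of our lemma for deformations of a dGBV algebra is stated without proof in [T, §2.3].

## 3. The lemma

**Lemma 2.** *Let $V=\bigoplus_{k\ge k_0}V^k$ be a graded vector space with anticommuting differentials $\partial,\bar\partial$, of degrees $-1,+1$, that satisfy the $\bar\partial\partial$-lemma. Let $F:V\to V$ be linear of degree $0$, and suppose that*
$$D=\bar\partial+\partial F-F\partial$$
*has square zero. Then $D$ and $\partial$ anticommute and satisfy the $D\partial$-lemma.*

*Proof.* We have $D\partial=\bar\partial\partial+\partial F\partial=-\partial D$.

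*Step 1.* Let $\alpha\in\ker D\cap\operatorname{im}\partial$, and let $\alpha_k$ be its component of highest degree. Then $\alpha_k\in\operatorname{im}\partial$. Also $\bar\partial\alpha_k=0$, since this is the component of $D\alpha$ of degree $k+1$. Hence $\alpha_k=\bar\partial\partial\gamma$ with $\gamma\in V^k$. The element
$$\alpha-D\partial\gamma=(\alpha-\alpha_k)-\partial F\partial\gamma$$
again lies in $\ker D\cap\operatorname{im}\partial$, and all its components have degree less than $k$. Degrees are bounded below, so repeating this reaches $0$. Thus $\alpha\in\operatorname{im}D\partial$.

*Step 2.* Let $\alpha=D\beta$ with $\partial\alpha=0$. Then $D\partial\beta=0$, so Step 1 gives $\partial\beta=D\partial\gamma$ for some $\gamma$. Replacing $\beta$ by $\beta+D\gamma$, we may assume $\partial\beta=0$. Now
$$\alpha=\bar\partial\beta+\partial F\beta,\qquad \bar\partial\beta\in\ker\partial\cap\operatorname{im}\bar\partial\subset\operatorname{im}\partial .$$
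So $\alpha\in\ker D\cap\operatorname{im}\partial$, and Step 1 gives $\alpha\in\operatorname{im}D\partial$. ∎

**Corollary 3.** *In this situation the natural maps*
$$H(V,D)\longleftarrow\frac{\ker D\cap\ker\partial}{\operatorname{im}D\partial}\longrightarrow H(V,\partial)$$
*are isomorphisms.*

*Proof.* Their injectivity is the $D\partial$-lemma. If $D\beta=0$, then $\partial\beta=D\partial\gamma$ for some $\gamma$, and $\beta+D\gamma$ is a $\partial$-closed representative of the class of $\beta$. So the left map is onto. Exchanging $D$ and $\partial$ shows that the right map is onto. ∎

## 4. Proof of Theorem 1

Grade $C$ by $C^k=(S\otimes U^k)^G$, so that the polynomial variables have degree $0$. We check the three hypotheses of Lemma 2.

**The $\bar\partial\partial$-lemma holds on $C$.** Solve $\alpha=\bar\partial\partial\gamma$ in $S\otimes\Omega$ one polynomial coefficient at a time. Then average $\gamma$ over $G$, whose action commutes with $\partial$ and $\bar\partial$.

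**The operator $A$ is a commutator.** Since $\xi_M$, $\eta^\xi$ and $f^\xi$ are real, we have, as operators on $\Omega$,
$$[d_H,\,2if^\xi]=2i\,df^\xi\wedge{}=a(\xi)-\overline{a(\xi)} .$$
Taking the part of degree $-1$ gives
$$A=[\partial,\,2if],\qquad\text{where }(f\alpha)(\xi)=f^\xi\alpha(\xi). \tag{1}$$
Multiplication by $f$ preserves each $C^k$, because $f$ is equivariant.

**The differentials square to zero.** Cartan's formula gives
$$d_H\,a(\xi)+a(\xi)\,d_H=-\mathcal L_{\xi_M}+(\iota_{\xi_M}H-d\eta^\xi)\wedge{}=-\mathcal L_{\xi_M}. \tag{2}$$
For $\alpha\in C$, equivariance gives $\mathcal L_{\xi_M}\alpha(\xi)=0$. Also $A^2=0$, since $L$ is isotropic. Hence $D_G^2=0$. By (1), $\partial$ anticommutes with $D_G$, so $\bar\partial_G^2=(D_G-\partial)^2=0$.

Lemma 2 with $F=2if$ now **proves (a)**.

For (b), let $N$ act on $C^k$ as multiplication by $k$. Then $[\partial,N]=\partial$, and so
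$$\bar\partial_G=\bar\partial+[\partial,2if],\qquad D_G=\bar\partial+[\partial,2if+N],\qquad d_H=\bar\partial+[\partial,N].$$
Corollary 3 identifies the cohomology of each of these operators with $H(C,\partial)$. The identifications are $S^G$-linear and involve no choices.

It remains to show that $H(C,d_H)=S^G\otimes H_H(M)$. This is the usual averaging argument, which we include because $d_H$ is twisted and $M$ may be noncompact.

Let $P=\int_Gg^*\,dg$ be the projection of $\Omega$ onto $\Omega^G$. The exponential maps a closed ball in $\mathfrak g$ onto $G$, so it has a bounded measurable right inverse $\log$. Integrating (2) gives
$$1-P=d_Hh+hd_H,\qquad h\alpha=\int_G\int_0^1\exp(t\log g)^*\bigl(a(\log g)\cdot\alpha\bigr)\,dt\,dg .$$
Thus in the splitting of complexes $\Omega=\Omega^G\oplus\ker P$ the second summand is acyclic, and $H(\Omega^G,d_H)=H_H(M)$. Correspondingly,
$$C=(S^G\otimes\Omega^G)\oplus(S\otimes\ker P)^G .$$
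The second summand is again acyclic, by solving coefficientwise and averaging. The first has cohomology $S^G\otimes H_H(M)$. This **proves (b)**. ∎

### Remarks

**1. These are Lin's isomorphisms.** The $D\partial$-lemma gives $D(\ker\partial)=\operatorname{im}D\partial$. So the middle term in Corollary 3 is $H(\ker\partial,D)$, and the two maps are those used in [L1].

**2. Degeneration is now a consequence.** Let $\alpha\in C$ be homogeneous of polynomial degree $p$, with $\partial\alpha=\bar\partial\alpha=0$. Lemma 2 applies to the part of $C$ of polynomial degree greater than $p$. This part contains $\bar\partial_G\alpha=\partial(2if\alpha)$, so it contains some $\gamma$ with $\bar\partial_G\alpha=\bar\partial_G\partial\gamma$. Then $\alpha-\partial\gamma$ is a $\bar\partial_G$-cocycle in $\ker\partial$ with lowest term $\alpha$. Hence the spectral sequences of $(C,\bar\partial_G)$ and $(\ker\partial,\bar\partial_G)$, filtered by polynomial degree, degenerate at $E_1$, as also stated in [L1].

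**3. The symplectic versions.** For a symplectic moment map $\phi$ and Koszul's operator $\delta$, one has $d_G=d+[\delta,\phi]$. Lemma 2 therefore also derives the $d_G\delta$-lemmas of [LS] and [LY] directly from the ordinary $d\delta$-lemma.

## Appendix. The vanishing theorem

Nothing above depends on this appendix. Here $H=0$.

**Theorem 4.** *Let $(M,\mathcal J)$ be a compact generalized complex manifold satisfying the $\bar\partial\partial$-lemma. Let a torus $T$ act, preserving $\mathcal J$, with $H_T(M)\to H(M)$ onto. Suppose that at each point $x$ of the fixed set $Z$, the structure $\mathcal J_x$ is induced by a complex structure on $T_xM$. Then*
$$H^k_{\bar\partial}(M)=0\qquad\text{for }|k|>\tfrac12\dim_{\mathbb R}Z,$$
*where $\dim_{\mathbb R} Z$ is the largest dimension of a component.*

Compact generalized Kähler manifolds satisfy the $\bar\partial\partial$-lemma for both structures [G2]. So this contains the generalization of the Carrell–Lieberman theorem [CL] stated in [L1, §5]. The argument there asserts that restriction $H^k_{\bar\partial}(M)\to H^k_{\bar\partial}(Z)$ is injective, which fails for the area class of a rotating $\mathbb{CP}^1$. The proof below avoids that assertion.

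Following the idea of [CKP], we use the localization theorem in this standard form [GS]: *if $M$ is compact and $H_T(M)\to H(M)$ is onto, then $H_T(M)\to H_T(Z)$ is injective.*

*Proof.* Write $d_T=d-\iota$ for the Cartan differential on $S\otimes\Omega^T$, where $S=S\mathfrak t^*$. We need two observations.

*(i) For any $k$, an exact form $\rho\in U^{k-1}\oplus U^{k+1}$ has a primitive in $U^k$.*

Write $\rho=d\sum_j\beta_j$ with $\beta_j\in U^j$. Then $\rho=d\beta_k+\partial\beta_{k+2}+\bar\partial\beta_{k-2}$. The components of $\rho$ of degrees $k\pm3$ vanish, which gives $\bar\partial\partial\beta_{k\pm2}=0$. By the $\bar\partial\partial$-lemma,
$$\partial\beta_{k+2}=\bar\partial\partial v,\qquad\bar\partial\beta_{k-2}=\partial\bar\partial u$$
with $v\in U^{k+1}$ and $u\in U^{k-1}$. So $\rho=d(\beta_k+\partial v+\bar\partial u)$.

*(ii) If $d_T\beta$ is homogeneous of polynomial degree $m$, then it is $d$-exact.*

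If the lowest term of $\beta$ has polynomial degree less than $m$, that term is $d$-closed. Since $H_T(M)\to H(M)$ is onto, it is the lowest term of a $d_T$-cocycle, which we subtract from $\beta$. After finitely many steps $\beta$ has no terms of degree less than $m$. Then $d_T\beta$ is $d$ of its term of degree $m$.

Now let $|k|>\frac12\dim_{\mathbb R}Z$. At $x\in Z$, the fixed subspace $T_xZ$ is a complex subspace of $T_xM$ of complex dimension less than $|k|$. A form in $U^k$ is, at $x$, a sum of forms of types $(p,q)$ with $q-p=k$. Hence every form in $U^k$ pulls back to zero on $Z$.

By Corollary 3 with $F=0$, a class in $H^k_{\bar\partial}(M)$ has a $d$-closed representative $\alpha\in U^k$. Let $\alpha_0$ be its average over $T$. We construct $\alpha_m\in S^m\otimes(U^k)^T$ inductively, with $d\alpha_m=\iota\alpha_{m-1}$. The element
$$\iota\alpha_{m-1}=-d_T(\alpha_0+\dots+\alpha_{m-1})$$
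is $d$-exact by (ii). Its coefficients lie in $U^{k-1}\oplus U^{k+1}$, because contraction is a Clifford multiplication. So (i) and averaging provide $\alpha_m$.

Put $\beta=\alpha_0+\dots+\alpha_n$, which pulls back to zero on $Z$. Now use the Cartan grading, which is form degree plus twice polynomial degree. All terms of $d_T\beta=-\iota\alpha_n$ have degree at least $2n+2$. So the part $\beta'$ of $\beta$ of degree at most $2n$ is $d_T$-closed. It has constant term $\alpha_0$ and pulls back to zero on $Z$.

By localization $\beta'$ is $d_T$-exact. Hence $\alpha_0$ is $d$-exact, and so is $\alpha$. By (i), with $k-1$ in place of $k$, we have $\alpha=d\gamma$ with $\gamma\in U^{k-1}$. Comparing degrees gives $\alpha=\bar\partial\gamma$. ∎

## References

- [CKP] J. Carrell, K. Kaveh, V. Puppe, *Vector fields, torus actions and equivariant cohomology*, arXiv:math/0503004.
- [CL] J. Carrell, D. Lieberman, *Holomorphic vector fields and Kaehler manifolds*, Invent. Math. 21 (1973).
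- [CZ] H.-D. Cao, J. Zhou, *Formal Frobenius manifold structure on equivariant cohomology*, arXiv:math/9903024.
- [DGMS] P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, *Real homotopy theory of Kähler manifolds*, Invent. Math. 29 (1975).
- [G1] M. Gualtieri, *Generalized complex geometry*, Ann. of Math. 174 (2011).
- [G2] M. Gualtieri, *Generalized geometry and the Hodge decomposition*, arXiv:math/0409093.
- [GS] V. Guillemin, S. Sternberg, *Supersymmetry and Equivariant de Rham Theory*, Springer, 1999.
- [L1] Y. Lin, *Generalized geometry, equivariant $\bar\partial\partial$-lemma, and torus actions*, arXiv:math/0607401.
- [L2] Y. Lin, *The equivariant cohomology theory of twisted generalized complex manifolds*, arXiv:0704.2804.
- [LS] Y. Lin, R. Sjamaar, *Equivariant symplectic Hodge theory and the $d_G\delta$-lemma*, J. Symplectic Geom. 2 (2004); arXiv:math/0310048.
- [LT] Y. Lin, S. Tolman, *Symmetries in generalized Kähler geometry*, Comm. Math. Phys. 268 (2006).
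- [LY] Y. Lin, X. Yang, *Equivariant formality of Hamiltonian transversely symplectic foliations*, arXiv:1609.00774.
- [T] J. Terilla, *Hypersurfaces and generalized deformations*, arXiv:math/0012064.
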